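\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\<{\langle} \def\>{\rangle}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\cQ{\mathcal{Q}}
\def\ra{\rightarrow}
\def\Sym{\mathrm{Sym}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\PSL{\mathrm{PSL}}
\def\AGL{\mathrm{AGL}}
\def\GaL{\Gamma\mathrm{L}}
\def\PGaL{\mathrm{P}\Gamma\mathrm{L}}
\def\ab{\mathrm{ab}}

\title{Monodromy groups of 1-cylinder pillowcase-tiled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abdalla and Brown realized the alternating groups of odd degree as monodromy groups of 1-cylinder pillowcase-tiled surfaces and asked which other groups occur. We answer this for primitive groups up to an extension of index two, and completely for nilpotent groups and for composition factors. We also construct non-cyclic examples without poles in every odd composite degree.
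\end{abstract}

\maketitle

\section{Introduction}
Let $Y \in \cQ(-1^4)$ be the pillowcase. A \textit{degree $n$ pillowcase-tiled surface} (PTS) is a degree $n$ cover $X \ra Y$, unbranched away from the four poles, together with the pulled back quadratic differential. All preimages of the poles are marked. We call $X$ \textit{1-cylinder} if it has a single cylinder in every periodic direction. Apisa and Wright conjectured that such a cover must be cyclic \cite[8.14]{AW}. Abdalla and Brown \cite{AB} showed that the degree must be odd, and disproved the conjecture by realizing $A_n$ as a monodromy group for each odd $n \geq 5$. They then asked which groups can be realized.

Our main result settles this for all primitive groups outside two families of index two extensions. For the holonomy double cover of $X$, which we regard as a degree $n$ cover of the torus, it leaves no primitive group undecided.

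\begin{thm}[Main result]\label{main}
Let $n \geq 3$ be odd.
\begin{enumerate}
\item Every primitive subgroup of $\Sym(n)$ generated by $n$-cycles is the monodromy group of a 1-cylinder degree $n$ PTS. These subgroups are
\begin{gather*}
C_n \ (n \text{ prime}), \qquad A_n \ (n \geq 5), \qquad \PGL_e(q) \ \big(n = \tfrac{q^e-1}{q-1} \geq 5\big),\\
\PGaL_2(8) \ (n=9), \qquad \PSL_2(11),\ M_{11} \ (n = 11), \qquad M_{23} \ (n=23).
\end{gather*}
They are exactly the primitive monodromy groups of holonomy covers of 1-cylinder degree $n$ PTS.
\item No other primitive group is the monodromy group of a 1-cylinder degree $n$ PTS, except possibly $\Sym(n)$ with $n \geq 7$ and, for $e \geq 3$ and $q$ a square, the extension of $\PGL_e(q)$ by the field automorphism of order two.
\item If $n$ is composite, there is a non-cyclic 1-cylinder degree $n$ PTS without poles. In particular it is branched over all four poles of $Y$. If $n \leq 5$, no non-cyclic 1-cylinder degree $n$ PTS is branched over all four poles.
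\end{enumerate}
\end{thm}

The cyclic examples go back to Forni-Matheus \cite{FM}, Matheus-Yoccoz \cite{MY} and Apisa-Wright \cite{AW}, and the alternating ones are those of \cite{AB}. The list of candidates in (1) comes from the work of Jones \cite{Jones02, Jones14}. Aougab, Friedman-Brown, Jeffreys and Ma used it to list the primitive groups generated by two $n$-cycles \cite[Theorem 9.4]{AFBJM}, and the relevance of their list to PTS was pointed out in \cite{AB}. They also note that $\PGL_e(q)$ is generated by two $n$-cycles. To obtain a 1-cylinder PTS we show that the product of the two generators can be made an $n$-cycle as well.

The surfaces of \cite{AB} are branched over only three points. So they have $n$ poles, and the underlying Riemann surface is constant along their Teichm\"uller disks. Part (3) shows that excluding such covers does not repair the conjecture of Apisa and Wright. It follows from the first of the two constructions below. Call $(a,b,c) \in \Sym(n)^3$ a \textit{full triple} if $a,b,c$ are $n$-cycles and $abc = 1$. Wreath products act imprimitively, with the group on the right permuting the blocks.

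\begin{thm}\label{wreath}
\leavevmode
\begin{enumerate}
\item Let $p$ be an odd prime, let $k \geq 3$ be odd, and let $G_0 \leq \Sym(k)$ be generated by a full triple. Then $C_p \wr G_0$ is the monodromy group of a 1-cylinder PTS without poles.
\item Let $H_1, \dots, H_\ell$, with $\ell \geq 2$, be non-abelian simple groups from the list in Theorem \ref{main}, of any odd degrees. Then $H_\ell \wr \dots \wr H_1$ is the monodromy group of a 1-cylinder PTS branched over all four poles.
\end{enumerate}
\end{thm}

Without primitivity, three forms of the question of Abdalla and Brown have complete answers.

\begin{thm}\label{general}
\leavevmode
\begin{enumerate}
\item A group $H \leq \Sym(m)$ is induced on a block by the monodromy group of some 1-cylinder PTS if and only if $m$ is odd and $H$ contains an $m$-cycle.
\item The composition factors of monodromy groups of 1-cylinder PTS are exactly the groups of prime order, $A_m$ with $m \geq 5$ odd, $\PSL_e(q)$ with $\frac{q^e-1}{q-1} \geq 5$ odd, $\PSL_2(11)$, $M_{11}$ and $M_{23}$. Each occurs for a PTS without poles.
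\item Let $G \leq \Sym(n)$ be transitive with subnormal point stabilizers, for instance transitive and nilpotent. Then $G$ is the monodromy group of a 1-cylinder PTS if and only if $n$ is odd and $G$ is generated by at most three $n$-cycles.
\end{enumerate}
\end{thm}

For example, $A_8 \cong \PSL_4(2)$ is a composition factor while $A_6$ is not, and for $p$ odd the Sylow $p$-subgroup of $\Sym(p^j)$ is a monodromy group exactly when $j \leq 3$. The hypothesis in (3) says that $X \ra Y$ is a tower of Galois covers. For such towers we determine the 1-cylinder surfaces themselves: it is enough to check three directions (Lemma \ref{tower}).

Interest in these surfaces comes from the conjecture of Gekhtman and Markovic \cite{GM} on which Teichm\"uller disks are holomorphic retracts of Teichm\"uller space. The retracts form cylinder-free invariant subvarieties, and every 1-cylinder PTS generates a cylinder-free Teichm\"uller curve. Apisa, Aygun, Novikov and Zimmer \cite{AANZ} recently classified the cylinder-free subvarieties in genus zero and one. They proved the conjecture in those genera, apart from the disks that come from the Ornithorynque. Theorems \ref{wreath} and \ref{general} show that a classification in higher genus must account for many non-cyclic covers, even on closed surfaces.

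\section{Background}
We compose permutations from right to left. Choose loops $\gamma_a, \gamma_b, \gamma_c, \gamma_d$ around the poles $z_a,z_b,z_c,z_d$ of $Y$ as in \cite{AB}, so that $\gamma_a\gamma_b\gamma_c\gamma_d = 1$. A degree $n$ PTS is given by the monodromies $(a,b,c) \in \Sym(n)^3$ of the first three loops, up to simultaneous conjugation. We always write $d = (abc)^{-1}$. The \textit{monodromy group} is $G = \<a,b,c\>$. A cycle of length $j$ in one of $a,b,c,d$ corresponds to a singularity of order $j-2$, so the poles of $X$ correspond to fixed points.

The braid group $B_3$ acts on triples by
\[
\sigma_1 \cdot (a,b,c) = (b, b^{-1}ab, c), \qquad \sigma_2 \cdot (a,b,c) = (a,c,c^{-1}bc).
\]
A \textit{core element} of $(a,b,c)$ is a product $a'b'$ with $(a',b',c')$ in its $B_3$ orbit.

\begin{thm}[{\cite[Theorems 1 and 2]{AB}}]\label{criterion}
A degree $n$ PTS is 1-cylinder if and only if all of its core elements are $n$-cycles. In that case $n$ is odd.
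\end{thm}

The braid group sends full triples to full triples, for which $a'b' = c'^{-1}$. So a full triple defines a 1-cylinder PTS, as observed in \cite[Lemma 7]{AB}.

\begin{lem}\label{core}
Put $g = ab$. The elements $ab$, $bc$, $ac$ and $g^{-j}bg^jc$, for $j \in \ZZ$, are core elements. Every core element has the same image in the abelianization $G^{\ab}$ as one of $ab$, $bc$, $ac$.
\end{lem}

\begin{proof}
The first claim follows from the formula for $\sigma_2$ together with
\[
\sigma_2\sigma_1 \cdot (a,b,c) = (b,c,(bc)^{-1}a(bc)), \qquad \sigma_1^{2j} \cdot (a,b,c) = (g^{-j}ag^j, g^{-j}bg^j, c).
\]
The second holds because $B_3$ only permutes the images of $a,b,c$ in $G^{\ab}$.
\end{proof}

For $G \leq \Sym(n)$, let $G^+$ be the subgroup generated by the $n$-cycles in $G$.

\begin{lem}\label{index}
Let $G$ be the monodromy group of a 1-cylinder PTS $X$. Then $G^+$ is the monodromy group of the holonomy cover of $X$. Either $G = G^+$, or $G^+$ has index two and contains none of $a,b,c,d$.
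\end{lem}

\begin{proof}
The holonomy cover is the pullback of $X$ to the torus that double covers $Y$. So its monodromy group is the subgroup $E$ of words of even length in $a,b,c$. Modulo the normal subgroup $G^+$ we have $ab = bc = ac = 1$, hence $a = b = c$ and $a^2 = 1$. This gives $E \leq G^+$. Conversely $E$ has index at most two and $n$-cycles have odd order, so $G^+ \leq E$. If $E$ contains a word of odd length, then $E = G$.
\end{proof}

We will use the following results on finite groups. Parts (1) and (5) rely on the classification of finite simple groups.

\begin{thm}\label{groups}
\leavevmode
\begin{enumerate}
\item \textup{(Feit, Jones; see \cite[Theorem 1.2]{Jones14})} Let $G \leq \Sym(n)$ be primitive and contain an $n$-cycle. Then $G \geq A_n$; or $C_n \leq G \leq \AGL_1(n)$ with $n$ prime; or $\PGL_e(q) \leq G \leq \PGaL_e(q)$ with $e \geq 2$ and $n = \frac{q^e-1}{q-1}$; or $G$ is $\PSL_2(11)$, $M_{11}$, $M_{23}$ with $n = 11, 11, 23$ respectively.
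\item \textup{(Jones \cite{Jones02})} If $n = \frac{q^e-1}{q-1}$ is odd and $(e,q) \neq (2,8)$, every $n$-cycle in $\PGaL_e(q)$ lies in $\PGL_e(q)$.
\item \textup{(Kantor \cite{Kantor}; see also \cite[Theorem 6]{Gill})} A proper subgroup of $\GL_e(q)$ containing an element of order $q^e-1$ lies in a field extension subgroup $\GaL_{e/s}(q^s)$ with $s > 1$.
\item \textup{(Gasch\"utz \cite{Gaschutz})} If a finite group has a generating triple, then every generating triple of a quotient lifts to one.
\item \textup{(Liebeck-O'Brien-Shalev-Tiep \cite{LOST})} Every element of a non-abelian finite simple group is a commutator.
\end{enumerate}
\end{thm}

\section{Proofs of main theorems}
We begin by realizing the primitive groups. The first lemma is the classical passage from a triangle group to its subgroup of index two.

\begin{lem}\label{involution}
Let $n$ be odd, and let $H = \<x,y\> \leq \Sym(n)$ have no subgroup of index two. If $x^2 = 1$ and both $y$ and $xy$ are $n$-cycles, then $H$ is generated by a full triple.
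\end{lem}

\begin{proof}
Since $n$ is odd, $(xyx, y, (xy)^{-2})$ is a full triple. The subgroup it generates contains $y$ and is normalized by $x$, so it has index at most two.
\end{proof}

For the projective groups we use the fact, familiar from Levelt's description of hypergeometric groups, that two companion matrices differ by a reflection or a transvection. The generation step is known \cite{Gill}, \cite[Theorem 7]{Lewis}, and we include the short argument for the case we need.

\begin{lem}\label{projective}
If $n = \frac{q^e-1}{q-1} \geq 5$ is odd, then $\PGL_e(q)$ is generated by a full triple.
\end{lem}

\begin{proof}
Let $\alpha$ generate $\FF_{q^e}^\times$, and let $N$ be the norm to $\FF_q$. We first find an element $\beta$, not Galois conjugate to $\alpha$, that generates $\FF_{q^e}^\times/\FF_q^\times$ and has $N(\beta) = -N(\alpha)$.

If $q$ is odd then $e \equiv n \pmod 2$ is odd, and we take $\beta = -\alpha$. Suppose $q$ is even. If $j$ is a unit modulo $q^e-1$ with $j \equiv 1 \pmod{q-1}$, then $\alpha^j$ generates $\FF_{q^e}^\times$ and has norm $N(\alpha) = -N(\alpha)$. The number of such $j$ is $\varphi(q^e-1)/\varphi(q-1) \geq \varphi(n)$. Now $1, q, \dots, q^{e-1}$ are distinct units modulo $n$, and a further unit is $n-1$ if $e \geq 3$, or $2$ if $e = 2$. So $\varphi(n) > e$. Since $\alpha$ has only $e$ conjugates, one of these $\alpha^j$ will serve as $\beta$.

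Let $A$ and $B$ be the companion matrices of the minimal polynomials of $\alpha$ and $\beta$. Both act on projective space as $n$-cycles. They are distinct and agree in all but one column, so $R = BA^{-1}$ has a hyperplane $U$ as its fixed space. As $\det R = -1$, it is a reflection when $q$ is odd and a transvection when $q$ is even. In both cases $R^2 = 1$.

Suppose $\<A,R\> \neq \GL_e(q)$. By Theorem \ref{groups}(3) it lies in some $\GaL_{e/s}(q^s)$ with $s>1$. The codimension of $U$ is not divisible by $s$, so $R$ is not $\FF_{q^s}$-linear. If $\lambda \in \FF_{q^s}$ is moved by the field automorphism attached to $R$, then $U \cap \lambda U = 0$. Hence $2(e-1) \leq e$, and $e = s = 2$. An element of $\GaL_1(q^2)$ that is not $\FF_{q^2}$-linear has the form $v \mapsto \mu v^q$, and its square is the scalar $\mu^{q+1} \in \FF_q$. Since $A$ and $B$ have projective order $n$, both are $\FF_{q^2}$-linear. Then so is $R$, a contradiction.

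The abelianization of $\PGL_e(q)$ has order $\gcd(e,q-1)$, which is odd. So Lemma \ref{involution} applies to the images $x$ of $R$ and $y$ of $A$.
\end{proof}

\begin{lem}\label{realize}
Every group listed in Theorem \ref{main}(1) is generated by a full triple.
\end{lem}

\begin{proof}
Lemma \ref{projective} covers $\PGL_e(q)$. Let $g$ be the map $i \mapsto i+1$ on $\ZZ/n$. For $C_n$ take $(g,g,g^{-2})$. The case of $A_n$ is \cite[Lemma 7]{AB}. Alternatively, let $\tau = (0\;2\;4)$. Then $g\tau$ and $g^2\tau$ are $n$-cycles, so $(g, g\tau, (g^2\tau)^{-1})$ is a full triple. It generates $A_n$ because $\tau$ is a $3$-cycle on consecutive points of $g^2$.

For $\PGaL_2(8)$, write $\FF_8 = \FF_2(w)$ with $w^3 = w+1$. Put $x(z) = z + w^4$ and $y(z) = w + z^{-2}$. Then
\[
y = (\infty \;\; w \;\; w^6 \;\; w^4 \;\; w^5 \;\; w^2 \;\; 1 \;\; w^3 \;\; 0),
\]
and $xy(z) = w^2 + z^{-2}$ is the conjugate of $y$ by $z \mapsto z^2$. So both are $9$-cycles. The only nontrivial block of $\<y\>$ containing $\infty$ is $\{\infty, w^4, 1\}$, whereas $x$ fixes $\infty$ and sends $w^4$ to $0$. Thus $\<x,y\>$ is primitive, and by Theorem \ref{groups}(1) it contains the simple group $\PGL_2(8)$. This subgroup has index three in $\PGaL_2(8)$ and does not contain $y$. So $\<x,y\> = \PGaL_2(8)$ and Lemma \ref{involution} applies.

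The matrices $\left(\begin{smallmatrix} 1 & 1 \\ 0 & 1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix} 1 & 0 \\ -4 & 1\end{smallmatrix}\right)$ generate $\SL_2(11)$, and their product is not scalar and has trace $-2$. All three therefore have order $11$ in $\PSL_2(11)$, and act as $11$-cycles in degree $11$.

Finally let $H$ be $M_{11}$ or $M_{23}$, and let $K$ be the conjugacy class of an $n$-cycle $c$, so that $|K| = |H|/n$. By the Frobenius formula, the number of pairs $(a,b) \in K^2$ with $abc = 1$ is
\[
\nu = \frac{|H|}{n^2} \sum_{\chi} \frac{\chi(c)^3}{\chi(1)},
\]
where $\chi$ runs over the irreducible characters. We take the characters and maximal subgroups from \cite{Atlas}. The values $\chi(c)$ are $0$ or $\pm 1$, apart from one pair $\frac12(-1 \pm \sqrt{-n})$, in degree $16$ for $M_{11}$ and in degree $770$ for $M_{23}$. For $M_{11}$,
\[
\nu = \frac{7920}{121}\Big(1 - \frac{3}{10} + \frac{8}{16} + \frac{1}{45}\Big) = 80.
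\]
The maximal subgroups of order divisible by $11$ are the twelve conjugates of $\PSL_2(11)$, and exactly one of them contains $c$. It has $120$ elements of order $11$, of which at most $60$ lie in $K$ because $K \neq K^{-1}$. So some pair generates $M_{11}$. For $M_{23}$,
\[
\nu = \frac{10200960}{529}\Big(1 - \frac1{22} - \frac2{45} + \frac3{231} + \frac{17}{770} - \frac{2}{896} + \frac{2}{990}\Big) = 18222.
\]
The maximal subgroups of order divisible by $23$ have the form $C_{23} \rtimes C_{11}$, so every pair with $a \notin \<c\>$ generates $M_{23}$.
\end{proof}

We turn to obstructions. Each of them finds a fixed point of one of the core elements $g^{-j}bg^jc$, where $g = ab$.

\begin{lem}\label{exclude}
Let $G$ be the monodromy group of a 1-cylinder degree $n$ PTS.
\begin{enumerate}
\item If $n$ is prime and $G \leq \AGL_1(n)$, then $G = C_n$.
\item If $n = q+1$ with $q = r^2$, then $G$ is not the extension of $\PGL_2(q)$ by the field automorphism $\phi : z \mapsto z^r$.
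\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $G^+ = C_n$. If $G \neq C_n$, Lemma \ref{index} gives $b(z) = \beta - z$ and $c(z) = \gamma - z$ for some $\beta, \gamma$, while $g(z) = z+\tau$ with $\tau \neq 0$. Then $g^{-j}bg^jc$ is translation by $\beta - \gamma - 2j\tau$, which vanishes for some $j$. This contradicts Theorem \ref{criterion}.

In (2), $q$ is even because $n$ is odd, so $\PGL_2(q) = \SL_2(q)$. Suppose that $G = \SL_2(q) \rtimes \<\phi\>$. By Lemma \ref{index}, $G^+ = \SL_2(q)$, and $b = B\phi$ and $c = \phi C$ with $B,C \in \SL_2(q)$. The eigenvalues of $g$ are $\zeta^{\pm1}$, where $\zeta \in \FF_{r^4}$ has order $r^2+1$, and those of $\phi g \phi$ are $\zeta^{\pm r}$. Hence the trace $\tau_j$ of
\[
g^{-j}bg^jc = g^{-j}B(\phi g\phi)^jC
\]
is a fixed linear combination of the four numbers $\zeta^{j(\pm 1 \pm r)}$. If $v = \zeta^{j(r-1)}$, these numbers are $v, v^r, v^{r^2}, v^{r^3}$. So $\tau_j = L(v)$ for an $\FF_r$-linear map $L : \FF_{r^4} \ra \FF_{r^4}$.

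Extend $z \mapsto z + z^r$ from $\FF_q$ to an $\FF_r$-linear form $f : \FF_{r^4} \ra \FF_r$. The kernel of $f \circ L$ has dimension at least three over $\FF_r$, so the quadratic form $v \mapsto f(v^{q+1})$ has a zero $v \neq 0$ on it. For this zero, $v^{q+1} \in \FF_r^\times$. Every element of $\FF_r$ is a square, so after scaling $v$ by $\FF_r^\times$ we have $v^{q+1} = 1$. As $\gcd(r-1,r^2+1) = 1$, it follows that $v = \zeta^{j(r-1)}$ for some $j$. For this $j$ we get $f(\tau_j) = 0$, that is, $\tau_j \in \FF_r$. The characteristic polynomial of $g^{-j}bg^jc$ then splits over $\FF_q$. So this core element fixes a point of the projective line, a contradiction.
\end{proof}

\begin{lem}\label{small}
A 1-cylinder PTS of degree $3$ or $5$ is cyclic, or one of $a,b,c,d$ is trivial.
\end{lem}

\begin{proof}
Label the points by $\ZZ/n$ so that $g(i) = i+1$, and set $D(u) = \{u(i) - i : i \in \ZZ/n\}$. The core element $g^{-j}bg^jc$ fixes $i$ exactly when $c(i) - i = b^{-1}(i+j) - (i+j)$. So $D(c)$ and $D(b^{-1})$ are disjoint, and one of them has at most two elements. No $D(u)$ has exactly two elements, because $n$ is prime and the $n$ differences $u(i)-i$ sum to zero. So $b$ or $c$ is a power of $g$, and one of the pairs $\{a,b\}$, $\{c,d\}$ lies in $\<ab\>$.

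The same argument for $\sigma_2\sigma_1 \cdot (a,b,c)$ puts one of $\{b,c\}$, $\{a,d\}$ in $\<bc\>$. The two pairs share one of $a,b,c,d$. If that element is nontrivial, then the groups $\<ab\>$ and $\<bc\>$, which have prime order, are equal. They contain three of $a,b,c,d$, and hence equal $G$.
\end{proof}

Next we construct surfaces branched over all four poles. The second construction covers a surface with a single branch point, in the spirit of Kodaira and Parshin.

\begin{proof}[Proof of Theorem \ref{wreath}]
(1) Let $(a_0,b_0,c_0)$ be a full triple generating $G_0$. Write $C_p \wr G_0 = \FF_p^k \rtimes G_0$, and let $w : C_p \wr G_0 \ra \FF_p$ be the homomorphism that sums the $k$ coordinates. If $u$ projects to a $k$-cycle, then $u^k$ translates every block by $w(u)$. So such a $u$ is a $pk$-cycle exactly when $w(u) \neq 0$.

Identify $\FF_p^k$ with the ring $S = \FF_p[t]/(t^k-1)$ so that $a_0$ acts as multiplication by $t$. Define $d \in S$ by
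\[
d(t) = 1 + t + \dots + t^{k-1} + \epsilon(t),
\]
where $\epsilon(t)$ is $1$ or $1+t$, chosen so that $\delta = d(1) = w(d)$ is nonzero. At any root $\zeta \neq 1$ of $t^k-1$ we have $d(\zeta) = \epsilon(\zeta) \neq 0$, since $k$ and $p$ are odd. Thus $d$ is a unit of $S$.

Choose lifts $a,b$ of $a_0,b_0$ with $w(a) = \delta$ and $w(b) = -2\delta$, and define $c$ by $abcd = 1$. Then $c$ lifts $c_0$ and $w(c) = 0$, so
\[
w(ab) = -\delta, \qquad w(bc) = -2\delta, \qquad w(ac) = \delta.
\]
By Lemma \ref{core}, $w$ is nonzero on every core element of $(a,b,c)$. Each of these projects to a core element of $(a_0,b_0,c_0)$, which is a $k$-cycle. So $(a,b,c)$ is 1-cylinder by Theorem \ref{criterion}.

The group $G = \<a,b,c\>$ maps onto $G_0$, and $G \cap S$ is an ideal containing the unit $d$. Hence $G = C_p \wr G_0$. The elements $a,b,c$ have no fixed points because they project to $k$-cycles. The element $d$ has none because each of its coordinates is $1$ or $2$. So the PTS has no poles.

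(2) Let $m_i$ be the degree of $H_i$, and put $W_i = H_i \wr \dots \wr H_1$. Call the standard blocks of size $m_i$ the \textit{smallest blocks} of $W_i$. Since $H_i$ is primitive and acts independently on each of them, every block of $W_i$ with more than one point is a union of smallest blocks. We inductively construct a PTS $X_i$ of genus at least two, with monodromy group $W_i$, that has the following two properties.
\begin{enumerate}
\item[(i)] If $\Delta \subset Y$ is a disk that contains $z_d$ and is bounded by the core curve of a cylinder, then the preimage of $\Delta$ in $X_i$ is a disk.
\item[(ii)] The permutation $d$ fixes some smallest block pointwise.
\end{enumerate}
By (i) every core curve of $Y$ has connected preimage, so $X_i$ is 1-cylinder.

Let $X_1$ be given by a full triple generating $H_1$, as in Lemma \ref{realize}. It has genus $(m_1-1)/2 \geq 2$, and $d = 1$. Each $\Delta$ contains exactly one of $z_a,z_b,z_c$, over which $X_1$ is totally ramified. This gives (i).

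Suppose $X_i$ has been constructed, with degree $k$ and genus $h$. Let $\Omega$ be a block as in (ii), fix $\omega \in \Omega$, and let $P \in X_i$ be the corresponding point over $z_d$. Write $H = H_{i+1}$. By Lemma \ref{realize} and Theorem \ref{groups}(5), we have $H = \<g,u\>$ where $g = [x,y]$ is an $m_{i+1}$-cycle and $x,y \in H$. The group $\pi_1(X_i - P)$ is free on generators $u_1,v_1,\dots,u_h,v_h$, with $\prod [u_j,v_j]$ a loop around $P$. Send $u_1,v_1,u_2$ to $x,y,u$ and the other generators to $1$. This defines a cover $X_{i+1} \ra X_i$ with monodromy group $H$, totally ramified over $P$ and unbranched elsewhere. The preimage of a disk containing $P$ is a disk, so (i) holds for $X_{i+1}$.

The monodromy group $G$ of $X_{i+1} \ra Y$ lies in $H \wr W_i$, maps onto $W_i$, and induces $H$ on each of the $k$ blocks. The new permutation $d$ acts as an $m_{i+1}$-cycle on the block over $\omega$, and trivially on the blocks over the other points of $\Omega$. This gives (ii), and shows that $X_{i+1}$ is branched over all four poles.

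It remains to show that the kernel $K$ of $G \ra W_i$ is $H^k$. It contains the $k$-th power of a core element, so its image on each block is a nontrivial normal subgroup of $H$, and hence is $H$. Call two of the $k$ blocks equivalent if $K$ acts on them with the same kernel. As $H$ is non-abelian and simple, $K = H^k$ unless two distinct blocks are equivalent. In that case the equivalence classes are blocks of $W_i$ with more than one point, so the blocks over $\omega$ and over another point $\omega' \in \Omega$ are equivalent. For each $\kappa \in K$, the element $[d,\kappa] \in K$ is trivial on the block over $\omega'$, and so also on the block over $\omega$. On that block $d$ therefore acts as a nontrivial central element of $H$, which is impossible. So $G = W_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The listed groups are primitive, and by Lemma \ref{realize} each is generated by a full triple. So each is the monodromy group of a 1-cylinder PTS and, by Lemma \ref{index}, of its holonomy cover. Conversely, let $H$ be primitive and generated by $n$-cycles. These are even permutations, and in $\AGL_1(n)$ they are translations. So $H$ is on the list by Theorem \ref{groups}(1) and (2), where we treat $\PGL_2(2)$ as $\AGL_1(3)$. By Lemma \ref{index} this applies to any primitive monodromy group of a holonomy cover, which proves (1).

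Let $G$ be a primitive monodromy group that is not on the list. Then $[G:G^+] = 2$. By Theorem \ref{groups}(1) and (2) and Lemma \ref{projective}, $G$ is affine, or $\Sym(n)$, or the extension of $\PGL_e(q)$ by the field automorphism of order two. Lemma \ref{exclude} rules out the affine groups, including $\Sym(3)$, and the extensions with $e = 2$, including $\Sym(5) = \PGaL_2(4)$. This proves (2).

If $n$ is composite, write $n = pk$ with $p$ prime and apply Theorem \ref{wreath}(1) to $G_0 = A_k$. The resulting PTS has no poles, and its monodromy group $C_p \wr A_k$ is not abelian. The rest of (3) is Lemma \ref{small}.
\end{proof}

Theorem \ref{general} needs one more lemma. It uses the transfer to extend the test for $n$-cycles from the proof of Theorem \ref{wreath}(1).

\begin{lem}\label{tower}
Let $G \leq \Sym(n)$ have subnormal point stabilizers and contain an $n$-cycle. Then whether an element of $G$ is an $n$-cycle depends only on its image in $G^{\ab}$. Consequently $(a,b,c) \in G^3$ is 1-cylinder if and only if $ab$, $bc$ and $ac$ are $n$-cycles. Moreover, if $n$ is odd then $|G|$ is odd.
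\end{lem}

\begin{proof}
Let $G = G_0 \trianglerighteq G_1 \trianglerighteq \dots \trianglerighteq G_\ell$ end in a point stabilizer, and put $n_i = [G:G_i]$. For an $n$-cycle $g$ we have $G = \<g\>G_\ell$, so $G_{i-1} = (G_{i-1} \cap \<g\>)G_\ell$ and each $G_{i-1}/G_i$ is cyclic. The group $G$ embeds in the iterated wreath product of these quotients, which gives the last claim.

Let $\psi_i : G \ra G_{i-1}/G_i$ be the transfer homomorphism. Suppose $\<u\>$ is transitive on $G/G_{i-1}$. Computing with the transversal $1,u,\dots,u^{n_{i-1}-1}$ gives $\psi_i(u) = u^{n_{i-1}}G_i$. So $\<u\>$ is transitive on $G/G_i$ exactly when $\psi_i(u)$ generates $G_{i-1}/G_i$. By induction, $u$ is an $n$-cycle if and only if every $\psi_i(u)$ is a generator. Each $\psi_i$ factors through $G^{\ab}$, which proves the first claim. The second follows from Lemma \ref{core} and Theorem \ref{criterion}.
\end{proof}

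\begin{proof}[Proof of Theorem \ref{general}]
(1) Suppose a 1-cylinder degree $n$ PTS has a block of size $m$. Then $m$ divides the odd number $n$, and $(ab)^{n/m}$ acts on the block as an $m$-cycle.

Conversely, let $m$ be odd and let $H = \<x_1,\dots,x_h\>$, with $h \geq 1$, contain an $m$-cycle $g$. Let $X_0$ be the PTS given by a full triple generating the cyclic group of degree $2h+1$. It has genus $h$ and a single point over each of $z_a,z_b,z_c$. The complement of these three points has fundamental group
\[
\Big\< u_1,v_1,\dots,u_h,v_h,\eta_a,\eta_b,\eta_c \;\Big|\; \prod_j [u_j,v_j]\,\eta_a\eta_b\eta_c = 1 \Big\>.
\]
Send $u_j \mapsto x_j$, $v_j \mapsto 1$ and $(\eta_a,\eta_b,\eta_c) \mapsto (g,g,g^{-2})$. This defines a cover $X \ra X_0$ with monodromy group $H$. The composite $X \ra Y$ is totally ramified over $z_a,z_b,z_c$ and unbranched elsewhere. So it is given by a full triple and is 1-cylinder. Its monodromy group $G$ induces $H$ on a fiber of $X \ra X_0$. Since $X_0 \ra Y$ is Galois, the stabilizer of this block is normal in $G$.

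(2) In the construction just given, $H$ is a quotient of a normal subgroup of $G$. So every composition factor of $H$ is one of $G$, and also of $C_3 \wr G$. By Theorem \ref{wreath}(1), the latter is the monodromy group of a 1-cylinder PTS without poles. Taking for $H$ the group $\Sym(3)$ and the groups in Theorem \ref{main}(1) yields all of the stated factors.

For the converse we show, by induction on the odd number $n$, that a group $G \leq \Sym(n)$ containing an $n$-cycle has no other composition factors. If $G$ is primitive this follows from Theorem \ref{groups}(1). Otherwise fix a nontrivial block system. The inductive hypothesis applies to the action on the set of blocks and to the group $H$ induced on one block. Let $K_0$ be the kernel of the first action, and let $K_i \leq K_0$ be the subgroup fixing the first $i$ blocks pointwise. Restriction to the $i$-th block identifies $K_{i-1}/K_i$ with a subnormal subgroup of $H$. So every composition factor of $K_0$ is one of $H$, which completes the induction.

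(3) Either condition implies that $n$ is odd, that $G$ contains an $n$-cycle, and that $G$ has a generating triple, so we may assume all three. By Lemma \ref{tower}, $G^{\ab}$ has odd order. The map $(x,y,z) \mapsto (x+y,y+z,x+z)$ has determinant $2$, so it permutes the generating triples of $G^{\ab}$.

If $(a,b,c)$ generates $G$ and is 1-cylinder, the images of $ab$, $bc$, $ac$ therefore generate $G^{\ab}$. By Theorem \ref{groups}(4) they lift to generators of $G$, and these are $n$-cycles by Lemma \ref{tower}. Conversely, suppose the $n$-cycles $x,y,z$ generate $G$. Theorem \ref{groups}(4) gives a generating triple $(a,b,c)$ such that $ab$, $bc$, $ac$ have the same images in $G^{\ab}$ as $x,y,z$. This triple is 1-cylinder by Lemma \ref{tower}.
\end{proof}

Theorem \ref{main} falls short of a complete answer in two places. We have neither realized nor excluded the groups named in part (2), and part (3) does not cover prime degrees $n \geq 7$. A positive answer to the following question would close both gaps. By Lemma \ref{index} it would show that the list in part (1) is complete, and it would show that non-cyclic examples with four branch points exist only in composite degree.

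\textbf{Question:} Is every 1-cylinder PTS with primitive monodromy group either cyclic or unbranched over one of the four poles?

\end{document}
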